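\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Volume and Energy of Minimizing Sequences of Metrics on 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

This paper concerns minimizing sequences for the functionals
$${\mathcal R}^{2}=\int_M|R|^2\,dV, \qquad {\mathcal R}ic^{2}=\int_M|Ric|^2\,dV$$
on a closed, connected, oriented 4-manifold $M$. Let $\F$ denote either one. A minimizer need not exist, and one looks instead for a geometric decomposition of $M$, modeled on that of Thurston in dimension 3.

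The basic result is due to Anderson \cite[Theorems 1.1 and 4.10]{A}. He obtains unit volume minimizing sequences converging to a critical metric on an orbifold $\Omega$, which may be compact, open or empty, with
\begin{equation}\label{old}
\vol\Omega\le 1,\qquad \F(\Omega)\le\inf\F .
\end{equation}
Outside finitely many small balls, the rest of $M$ collapses along an F-structure. When collapse occurs, this gives no lower bound for either quantity in \eqref{old}, no criterion for $\Omega$ to be non-empty, and no description of the balls. Anderson conjectures \cite[Remark 4.12]{A} that the first inequality is an equality, and that the second becomes one when the bubbles at all singular points are counted.

More is known under additional hypotheses. Non-collapsed critical metrics are treated in \cite{A2}, \cite{TV}, collapsing Einstein metrics in \cite{A1}, \cite{CT}, and critical metrics with a lower Ricci bound in \cite{W1}. Streets \cite{St} proves a concentration-collapse alternative for the gradient flow of ${\mathcal R}^2$. The estimate of Cheeger and Tian which controls the Einstein case is false for general critical metrics \cite{GJ}.

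Our main result needs no such hypothesis. Definitions and the precise statement are given in \S 3 and Theorem \ref{main}.

\begin{theorem}\label{intro}
There is a unit volume minimizing sequence $\{g_i\}$ for $\F$ which decomposes into an at most countable family of connected orbifolds $X_j$, arising as limits at various scales, and regions $N_i$ which collapse with locally bounded curvature along F-structures, without exceptional balls. The energy outside $N_i$ converges to $\sum\F(X_j)$, and the following hold.

{\rm (I)}. Each $X_j$ is a smooth orbifold with a bounded number of singular points, and satisfies $\nabla\F=0$. Let $\Omega$ be the union of those $X_j$ which arise without rescaling. The scalar curvature is a single constant $s_\Omega$ on $\Omega$, and is zero on all other $X_j$. Either $\Omega=\emptyset$ or
$$\vol\Omega=1.$$

{\rm (II)}. If the Yamabe invariant $\sigma(M)$ is negative, then $\Omega\ne\emptyset$ and $s_\Omega\le\sigma(M)$.

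{\rm (III)}. With $z$ the trace-free Ricci curvature,
$$\sum_j\int_{X_j}(|R|^2-|z|^2)\,dV=8\pi^2\chi(M).$$

{\rm (IV)}. Energy can be lost only along axes of rotation: for every $\ep>0$,
\begin{equation}\label{defect}
0\le\inf\F-\sum_j\F(X_j)\le C(\ep)\liminf_{i\to\infty}|Z_i(\ep)|.
\end{equation}
Here $Z_i(\ep)\subset N_i$ is the set where a short geodesic loop acts as a screw motion with angle and pitch less than $\ep$. The pitch and the volume $|\cdot|$ are measured in the local scale of the metric.
\end{theorem}

Part (I) gives the conjectured volume identity, for sequences constructed differently from those of \cite{A}. Part (II) excludes total collapse, Case (II) of \cite[Theorem 1.1]{A}, whenever $\sigma(M)<0$. Part (IV) is the conjectured energy identity with a correction term. This term cannot be dropped, and the identity does not follow from the conclusions of \cite[Theorem 4.10]{A}.

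\begin{theorem}\label{example}
There is a closed oriented 4-manifold with $\inf{\mathcal R}^2=\inf{\mathcal R}ic^2=96\pi^2$, and a minimizing sequence for both functionals which collapses everywhere with locally bounded curvature. It has no singular points and no orbifold limit at any scale.
\end{theorem}

The energy identity is exact if $s_\Omega>0$. It is also exact for ${\mathcal R}^2$ if $\inf\int|z|^2=0$, and then the $X_j$ are complete Einstein orbifolds and $\Omega$ has finitely many components, cf. Corollary \ref{exact}.

We do not decide whether every $M$ has {\it some} minimizing sequence without loss of energy. The other conjectures of \cite[Remark 4.12]{A}, on completeness, finiteness and the embedding of $\Omega$ in $M$, also remain open in general. See Remark \ref{finite} and Proposition \ref{complete} for partial results.

In \S 2 we construct minimizing sequences which have bounded curvature at a variable scale, and bounded volume in that scale outside conical necks. The limits are studied in \S 3, and the collapsed region in \S 4.

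\section{Minimizing Sequences: Regularity.}

We use the norm $|R|^2=|W|^2+\frac12|z|^2+\frac1{24}s^2$ and put $P=|R|^2-|z|^2$, so that $\int_MP=8\pi^2\chi(M)$. Up to multiples of $\chi(M)$, the functional $\F$ equals both
\begin{equation}\label{forms}
2\int(|W|^2+\kappa s^2)\qquad{\rm and}\qquad\int e .
\end{equation}
Here $\kappa=\frac1{24}$, $e=|R|^2$ for ${\mathcal R}^2$, and $\kappa=\frac16$, $e=|Ric|^2+P$ for ${\mathcal R}ic^2$. In both cases $|R|^2\le e\le7|R|^2$. Constants $c,C$ may depend on $M$, but not on the index of a sequence.

A {\it scale} for $g$ is a positive function $\rho$. We put $h=\rho^{-2}g$, write $B(E,D)$ for the $D$-neighborhood of a set $E$ with respect to $h$, and write $|E|=\int_E\rho^{-4}dV$. The pair $(g,\rho)$ is {\it regular}, with constants $C_k$, if
$$|\nabla^kR|\le C_k\rho^{-2-k},\qquad|\nabla^{k+1}\rho|\le C_k\rho^{-k}\qquad(k\ge0).$$
Then $h$ has bounded curvature, and volume comparison and a covering argument give
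\begin{equation}\label{double}
|B(E,D)|\le C(D,r)|B(E,r)|.
\end{equation}
No lower bound on the injectivity radius is assumed. Local estimates are made on the {\it lifted ball}, that is, the ball of radius $c\rho(x)$ in $T_xM$ with the metric $\exp_x^*g$. The average of a non-negative measure over a small ball is bounded by a multiple of the average of its lift over the ball of three times the radius, and conversely \cite[\S4]{CGT}.

If $\rho^{2+k}|\nabla^kR|\ge a>0$ at a point, then by interpolation $\rho^2|R|\ge c(k,a)$ on a nearby ball of definite size. Hence
\begin{equation}\label{source}
|B(\{\rho^{2+k}|\nabla^kR|\ge a\},1)|\le C(k,a)\,{\mathcal R}^2(g).
\end{equation}

\begin{definition}
Fix $L>1$. A point $x$ is the {\it center of an $\ep$-neck} if there are a finite group $\Gamma\subset SO(4)$ acting freely on $S^3$, and an embedding $\Phi$ of $\{\ep<|y|<\ep^{-1}\}/\Gamma$ in $M$ with $x\in\Phi(S^3/\Gamma)$, such that after a constant rescaling of $(g,\rho)$,
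$$|y|^k|\partial^k(\Phi^*g-g_{Eucl})|<\ep\quad(k\le\ep^{-1}),\qquad L^{-1}\le\rho/|y|\le L.$$
A sequence $(g_i,\rho_i)$ is {\it tame} if it is regular with uniform constants, ${\mathcal R}^2(g_i)$ is bounded, and for some $L$ and every $\ep>0$, the set $A_i(\ep)$ of points which are not centers of $\ep$-necks satisfies $|B(A_i(\ep),1)|\le V(\ep)<\infty$.
\end{definition}

Fix $\ep_0$ small in terms of $L$. If two $\ep_0$-necks have nearby centers, their lifted transition map is $C^1$ close to a linear similarity near $S^3$. Averaging over the group makes this similarity equivariant, and the charts can then be joined by linear interpolation. Since $\rho$ grows exponentially along a chain of necks, the chain cannot close up.

Consequently, if $A$ contains all points which are not centers of $\ep_0$-necks, there are disjoint compact {\it tubes} $T\subset M\setminus A$ covering $M\setminus B(A,D_0)$, for a fixed $D_0$. Each is identified with an annulus in $\R^4/\Gamma_T$, for a single linear group $\Gamma_T$, and has length at least 1. Lengths of tubes, and depths in them, refer to $h$. The ends of the tubes lie near $A$, so
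\begin{equation}\label{tubes}
\sum_T|\Gamma_T|^{-1}\le C|B(A,1)|,\qquad|B(A,D)|\le CD\,|B(A,1)|\quad(D\ge1).
\end{equation}

Call $(g,\rho)$ {\it admissible} if $\rho$ is 1-Lipschitz for $g$ and $|\nabla^kR|\le\rho^{-2-k}$ for $k\le20$. We first smooth such a pair without increasing $\F$. The gradient flow is used for smoothing in \cite{St}; here its speed varies with the scale.

\begin{lemma}\label{flow}
Let $\eta>0$. For each admissible $(g,\rho)$ there is a regular pair $(g_1,\bar\rho)$ with $C^{-1}\rho\le\bar\rho\le C\rho$, $|g_1-g|\le\eta$, and
$$\int|g_1-g|^2\rho^{-4}dV\le C(\F(g)-\F(g_1)).$$
All constants depend only on $\eta$.
\end{lemma}

{\bf Proof:} Smooth $\rho$ by a partition of unity at its own scale, and run the Ricci flow for a fixed short time on the resulting metric $h$. By \cite{Sh}, we get a uniformly equivalent metric $\bar h$ with all derivatives of curvature bounded. Mollifying $\log\rho$ with respect to $\bar h$ gives a scale $w$, comparable to $\rho$, with all derivatives of $\log w$ bounded. The metric $w^{-2}g$ is bounded in $C^6(\bar h)$. Write $g(t)=w^2k(t)$ and consider
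$$\partial_tg=-w^4\nabla\F(g)+{\mathcal L}_Vg,\qquad V=-(\Delta_k\beta)^{\sharp},\quad\beta_j=k^{ab}\bar\nabla_ak_{bj},$$
where $\sharp$ refers to $k$. This is a quasilinear fourth order system for $k$ with uniformly smooth coefficients. By \eqref{forms}, minus its principal symbol at $\xi$ is the quadratic form
$$u\mapsto4|W'_\xi u|^2+4\kappa|s'_\xi u|^2+2|\xi|^2|u(\xi,\cdot)|^2 .$$
If this vanishes, then $u$ is transverse and trace-free, and on such tensors $W'_\xi$ is injective. So the system is strongly parabolic.

The Schauder estimates hold on lifted balls, and hence on $M$, with uniform constants. The usual contraction argument gives a solution on a uniform interval $[0,t_0]$, bounded in $C^{4,\alpha}$, and bounded in every $C^m$ at time $t_0$.

Pull back by the diffeomorphisms $\varphi_t$ generated by $-V$, which move points a bounded $\bar h$-distance. The new metrics solve $\partial_tg=-w_t^4\nabla\F(g)$, with $w_t=w\circ\varphi_t$. Thus $|\partial_tg|\le C$ and $\frac d{dt}\F=-\int|\partial_tg|^2w_t^{-4}dV$. Take $t_0$ small in terms of $\eta$, put $(g_1,\bar\rho)=(g(t_0),w_{t_0})$, and integrate in time. \qed

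\begin{proposition}\label{tame}
The functional $\F$ has a tame minimizing sequence.
\end{proposition}

{\bf Proof:} {\it Step 1. Choice of the metric.} As in \cite{A} we perturb the functional, but the perturbation is scale invariant. Put $\N=\int\rho^{-4}dV$ and, for $0<\lambda\le1$, consider
$$\F(g)+\lambda\log(1+\N(g,\rho))$$
on admissible pairs. Since $\N$ is bounded along a minimizing sequence, there is a pair $(g,\rho)$ within $\lambda/(1+\N(g,\rho))$ of the infimum. Every metric has an admissible scale, so $\F(g)\to\inf\F$ as $\lambda\to0$. Apply Lemma \ref{flow}, with an absolute constant $\eta$ fixed below. We show that the pairs $(g_1,\bar\rho)$ are tame, uniformly in $\lambda$.

From now on $R$, $\nabla$, $\Delta$ and the distance $d$ refer to $g_1$. Define
$$r=\min_{k\le20}|\nabla^kR|^{-1/(k+2)},\qquad b=\min(r,2\rho),\qquad\rho_1(x)=\min_y\,(b(y)+d(x,y)).$$
Then $(g_1,\rho_1)$ is admissible and $c\rho\le\rho_1\le2\rho$. The three scales are comparable, and we use $h=\rho_1^{-2}g_1$. Put $S=\{\rho_1=b\}$ and, for $D\ge2$, $G_D=\{r\le D\rho\}$. By \eqref{source}, $|B(G_D,1)|\le C(D)$.

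Each $x\notin S$ is the endpoint of a {\it ray}, that is, a minimizing geodesic starting on $S$ along which $\rho_1$ increases at unit speed. In particular $|\nabla\rho_1|=1$ a.e. off $S$. Suppose the ray has a final segment of $h$-length $D$ which avoids $G_D$, and let $y$ be its initial point. Then $\rho_1\le\rho_1(y)+d(y,\cdot)$, with equality at $x$, and $d(y,x)=(1-e^{-D})\rho_1(x)$. Along the segment, $|R|\le4D^{-2}d(y,\cdot)^{-2}$. The index form, evaluated on linearly growing fields, therefore gives
\begin{equation}\label{hess}
\nabla^2(\rho_1^2/2)\le(1+K/D)g_1
\end{equation}
at $x$ in the barrier sense, for an absolute constant $K\ge1$.

\medskip
{\it Step 2. $|B(S,1)|\le C$.} Take $D=8K$, and put $f=(\rho-\rho_1)_+$ and $a=|g_1-g|$. We claim that \eqref{hess} holds at each $x\notin B(G_D,D+1)$ with $f(x)>0$. This is clear if the ray to $x$ starts in $G_D$. Otherwise its starting point $y$ has $\rho_1(y)=2\rho(y)$, so
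$$0<\rho(x)-\rho_1(x)\le-\rho(y)+C\eta\,d(x,y).$$
For $\eta$ small, the ray then has $h$-length greater than $D$, which proves the claim.

On this set we have $\Delta\rho_1\le\frac72\rho_1^{-1}$, so ${\rm div}(\rho_1^{-4}\nabla\rho_1)\le-\frac12\rho_1^{-5}$ as distributions. Also $\langle\nabla f,\nabla\rho_1\rangle\le|\nabla\rho|-1\le Ca$. Test with $f$ times a cutoff vanishing on $B(G_D,D+2)$. This gives
$$\int f\rho^{-5}\le C+C\int a\rho^{-4}.$$
Write $\N_1=\N(g_1,\rho_1)$ and ${\mathcal D}=\F(g)-\F(g_1)\ge0$. By Lemma \ref{flow}, $\int a\rho^{-4}\le C\sqrt{\N{\mathcal D}}$. Comparing the integrands of $\N_1$ and $\N$, we obtain
$$\N_1-\N\le C+C\sqrt{\N{\mathcal D}}-c\,|\{\rho_1>\tfrac32\rho\}|.$$
On the other hand, the choice of $(g,\rho)$ and the concavity of the logarithm give $(1+\N){\mathcal D}\le\lambda(\N_1-\N+1)$. Hence
$$\N{\mathcal D}+c\,|\{\rho_1>\tfrac32\rho\}|\le C+C\sqrt{\N{\mathcal D}},$$
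and so $|\{\rho_1>\frac32\rho\}|\le C$. At a point of $S\setminus G_D$ we have $\rho_1=2\rho$, so a ball of definite radius about it lies in this set. Step 2 follows from \eqref{double}.

\medskip
{\it Step 3. Recognizing necks.} Now let $D$ be large and let $E_D$ be the closure of $B(S\cup G_D,D)$. Then $|B(E_D,1)|\le C(D)$. By \eqref{hess}, on $M\setminus E_D$,
\begin{equation}\label{mu}
\mu:=\bigl(4+4K/D-\Delta(\rho_1^2/2)\bigr)dV_h=(4K/D)\,dV_h-{\rm div}(\rho_1^{-3}\nabla\rho_1)\,dV
\end{equation}
is a non-negative measure. Define necks using $\rho_1$ and $L=2$. Let $A$ be the union of $E_D$ and the points which are not centers of $\ep_0$-necks. We make two claims.

(a) There are $c_0,D_1$ such that if $D\ge D_1$ and $x\in A\setminus B(E_D,D_1)$, then $\mu(B(x,D_1))\ge c_0|B(x,1)|$.

(b) For each $\ep$ there is $D_2$ such that if $D\ge D_2$, every $x\notin B(A,D_2)$ is the center of an $\ep$-neck on which $\rho_1/|y|$ is $\ep$-close to 1 in the Lipschitz norm.

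For (a), take counterexamples with $c_0\to0$ and $D_1\to\infty$, scaled so that $\rho_1(x)=1$. Lifted balls at bounded distance from $x$ converge to flat balls. On these, $\rho_1^2/2$ converges to a function $u$ with $\nabla^2u\le g_{Eucl}$ and $\Delta u=4$, so $\nabla^2u=g_{Eucl}$. By semiconcavity the gradients converge uniformly. Thus $|\nabla u|^2=2u$, and $u=\frac12|y-p|^2$ for some $p$.

After mollifying at a scale which tends slowly to zero, the convergence is smooth. The level set through $x$ then has curvature tending to 1 on arbitrarily large balls. By Myers' theorem its component is closed, and by Klingenberg's estimate its universal cover converges to the round $S^3$. The gradient flow gives a neighborhood whose universal cover converges to a Euclidean annulus, of any prescribed size.

The deck group of this cover acts by maps uniformly close to elements of $SO(4)$. An almost homomorphism from a finite group to $SO(4)$ is close to a homomorphism, with constants independent of the group \cite{GKR}. Averaging makes the chart equivariant, so $x$ is the center of an $\ep_0$-neck. This is a contradiction.

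For (b), take counterexamples with $D_2\to\infty$. The universal covers of the tubes through $x$ converge to a flat metric on $S^3\times\R$. Its developing map takes the cross-sections to nested, nearly round spheres, with radii tending to $0$ and $\infty$. So the limit is $\R^4\setminus\{0\}$. The limit of $\rho_1$ is 1-Lipschitz and tends to zero only at the origin. Through each point there is a ray on which it decreases to zero at unit speed. Hence it equals $|y|$. The gradients again converge uniformly, which proves (b).

\medskip
{\it Step 4. The volume bound.} Put $v=|B(A,1)|$. Given $\ep$, choose $D_3$ much larger than $D_1$ and $D_2(\ep)$. Define $\psi:M\to[0,1]$ as follows. It vanishes near $E_D$ and rises to 1 within $B(E_D,1)$. In each tube of length greater than $3D_3$, it vanishes on the middle part, and passes from 1 to 0 as a function of $|y|$ in a neck as in (b), at depth $D_3$ from each end. Elsewhere $\psi=1$.

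By (a) and a covering argument, $v\le C(D)+C\int\psi\,d\mu$. By \eqref{mu},
$$\int\psi\,d\mu=\frac{4K}D\int\psi\,dV_h+\int\rho_1^{-3}\langle\nabla\rho_1,\nabla\psi\rangle\,dV.$$
The first term is at most $C(\ep)v/D$. The two transitions in a tube contribute $\pm2\pi^2|\Gamma_T|^{-1}(1+O(\ep))$ to the second, with opposite signs. So \eqref{tubes} gives
$$v\le C(D)+C\ep v+C(\ep)v/D .$$
Choosing $\ep$ small, we get $v\le C(D)$ for all large $D$. Together with (b), this proves tameness. \qed

\begin{lemma}\label{conf}
Let $(g_i,\rho_i)$ be tame. Suppose that all derivatives of $\log u_i$ of positive order are uniformly bounded with respect to $h_i$, and that ${\mathcal R}^2(u_i^2g_i)$ is bounded. Then $(u_i^2g_i,u_i\rho_i)$ is tame.
\end{lemma}

{\bf Proof:} Regularity is clear, and $h_i$ is unchanged. Remove the $D$-neighborhoods of $A_i(1/D)$ and of the set where the new pair has $\rho^2|R|\ge1/D$. By \eqref{source}, these have volume at most $C(D)$. Near any remaining points, as $D\to\infty$, the normalized $u_i$ subconverge on universal covers to a function $u$ on $\R^4\setminus\{0\}$ for which $u^2g_{Eucl}$ is flat. By Liouville's theorem, $u=c$ or $u=c|y|^{-2}$. So for $D\ge D(\ep)$ the remaining points are centers of $\ep$-necks, with constant $2L$, after composing the chart with an inversion if necessary. \qed

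\section{Minimizing Sequences: The Limit Orbifolds.}

Let $(g_i,\rho_i)$ be a tame minimizing sequence of unit volume. We pass to subsequences freely. Put $A_i=A_i(\ep_0)$, with tubes as in \S 2, and put $v_i(x)=|B(x,1)|$.

Given two well separated necks in a tube, we may cut the metric off to the flat one across each of them, and replace the part between them by a flat annulus in $\R^4/\Gamma_T$, with $\rho=|y|$. We call this {\it flattening}. It does not change the manifold, because the neck charts along a tube can be joined. It preserves regularity, if the charts are first mollified. The cutoff across an $\ep$-neck has energy at most $C\ep^2/|\Gamma_T|$.

\begin{lemma}\label{neck}
$\displaystyle\lim_{D\to\infty}\limsup_{i\to\infty}\int_{M\setminus B(A_i,D)}|R|^2\,dV=0.$
\end{lemma}

{\bf Proof:} Fix $\ep<\ep_0$. At each end of each tube of length greater than $3D$, choose a neck at depth between $D/2$ and $D$, taking an $\ep$-neck if there is one. The sum of $|\Gamma_T|^{-1}$ over the ends where there is none is at most $CV(\ep)/D$. Flatten between the chosen necks. By \eqref{tubes}, the new regions have $\int e\le C\ep^2+CV(\ep)/D$. Since $g_i$ is minimizing, the old regions satisfy the same bound up to $o(1)$. Let $D\to\infty$, and then $\ep\to0$. \qed

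\medskip
Suppose $x_i\in A_i$ and $v_i(x_i)$ is bounded below. Then the injectivity radius of $h_i$ at $x_i$ is bounded below \cite{CGT}. So $(M,h_i,\rho_i/\rho_i(x_i),x_i)$ converges smoothly to a limit $(X^\circ,h,\rho)$, with $h$ complete. We give $X^\circ$ the metric $g=\rho^2h$ and call it a {\it piece}. Base points at bounded $h_i$-distance define the same piece.

For each $n$, the set $A_i\cap\{v_i\ge1/n\}$ is covered by at most $Cn$ unit balls. A diagonal argument gives an at most countable family of distinct pieces $X^\circ_j$, with base points $x_i^j$, which accounts for all of these balls. The numbers $\rho_i(x_i^j)$ are bounded for each $j$, since the volume is 1, and we may assume they converge. Let $\Omega$ be the union of the pieces for which the limit is positive, scaled so that their metric is the limit of $g_i$ itself. Orbifold points will be added to the pieces in Proposition \ref{orbi}.

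Let $m_i$ be the sum of $|R|^2dV$ and the restriction of $dV_h$ to $B(A_i,D_0+10)$. These measures have bounded mass, and we may assume $m_i\{v_i\ge1/n\}$ converges for each $n$. Choose $t_i\to0$ and put
$$N_i=\{v_i<t_i\}.$$
If $t_i$ tends to zero slowly enough, then
\begin{equation}\label{trans}
m_i\{t_i^2\le v_i\le t_i^{1/2}\}\to0,
\end{equation}
and, by Lemma \ref{neck}, every quadratic curvature invariant $q$ satisfies
\begin{equation}\label{thick}
\int_{M\setminus N_i}q\,dV\to\sum_j\int_{X_j^\circ}q\,dV .
\end{equation}
The injectivity radius of $h_i$ tends to zero uniformly on $N_i$. So a neighborhood of $N_i$ carries an F-structure of positive rank \cite{CG}.

\begin{proposition}\label{normal}
The tame minimizing sequence may be chosen so that the pieces outside $\Omega$ are scalar-flat, and either $\Omega=\emptyset$, or $\vol\Omega=1$ and $\Omega$ has constant scalar curvature $s_\Omega$. If $s_\Omega>0$, the Yamabe constants of $g_i$ have a positive limit.
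\end{proposition}

{\bf Proof:} By H\"older's inequality, the Yamabe constant of any metric satisfies
\begin{equation}\label{yam}
-\|s_-\|_{L^2}\le Y(g)\le\|s\|_{L^2}.
\end{equation}
So Yamabe metrics, which always exist \cite{LP}, minimize $\F$ in their conformal class, by \eqref{forms}. Let $Y=\lim Y(g_i)$. It follows that $\int s_{g_i}^2\to Y^2$.

If $Y\ge0$, then $\int s_{g_i}\ge Y(g_i)$ gives
\begin{equation}\label{csc}
\int(s_{g_i}-Y)^2dV\to0 .
\end{equation}
If $Y<0$, replace $g_i$ by the unit volume Yamabe metric $w^2h_i$, where $-6\Delta_{h_i}w+s_{h_i}w=Y(g_i)w^3$. The maximum principle bounds $|Y(g_i)|w^2$. The Harnack and Schauder estimates on lifted balls then bound all derivatives of $\log w$. By Lemma \ref{conf} the new sequence is tame, and it satisfies \eqref{csc}.

By \eqref{csc}, $s=Y$ on $\Omega$, and every non-collapsed limit with $\rho_i(x_i)\to0$ is scalar-flat. A non-collapsed limit with $\rho_i(x_i)$ bounded below has finite volume. It is therefore not an infinite tube, and so it is a component of $\Omega$.

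Suppose $\Omega\ne\emptyset$. Let $E_i$ consist of the base points of the first $n$ components of $\Omega$, or of all of them if there are fewer. Choose $\phi:M\to[0,1]$ equal to 0 on $B(E_i,D)$ and to 1 off $B(E_i,2D)$, with $|\nabla^k\phi|_h\le C_k/D$ for $k\ge1$. Put $u=e^{-n\phi}$, with $D\ge n^3$. We have $u^2s_{u^2g}=s_g-6\Delta_gu/u$, and by \eqref{tubes},
$$\int|\Delta_gu/u|^2dV\le Cn^2D^{-2}|B(A_i,2D)|\le Cn^2/D .$$
The volume of $u^2g_i$ outside $B(E_i,2D)$ is at most $e^{-4n}$. Let $i\to\infty$, then $D\to\infty$, then $n\to\infty$, and take a diagonal sequence. It is minimizing, it is tame by Lemma \ref{conf}, it still converges to $\Omega$, and its total volume tends to $\vol\Omega$.

Since $|\nabla\log u|_h\to0$ uniformly, each non-collapsed limit of the new sequence is homothetic to one of the old sequence. Rescale to unit volume. The components of $\Omega$ now have total volume 1, so no other piece has positive limiting scale. All other pieces are scalar-flat, and $s_\Omega$ is a positive multiple of $Y$. \qed

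\begin{remark}\label{finite}
In the last step one may keep any fixed non-empty set of components. Thus $\Omega$ can also be made connected, with volume 1. This does not bound the number of pieces, since the discarded components reappear at smaller scales.
\end{remark}

Fix a sequence as in Proposition \ref{normal}. The tubes pass to the limit in each piece. Their complement has finite $h$-volume, and $\sum|\Gamma_T|^{-1}<\infty$. We call a half-infinite tube a {\it cone end}.

\begin{proposition}\label{orbi}
Each piece $X^\circ$ minimizes $\F$ among compactly supported perturbations, and has at most $C$ cone ends. Each cone end is either asymptotically locally Euclidean (ALE), or is a punctured neighborhood of a smooth orbifold point.
\end{proposition}

{\bf Proof:} A compactly supported perturbation which lowers $\F$ could be transplanted to $M$ for large $i$. This proves the first claim.

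Given $n$ cone ends, cut $M$ along a cross-section of each, for large $i$. One complementary component is adjacent to all $n$ cross-sections, and the dual graph has first Betti number at most $b_1(M)$. So at least $n-2b_1(M)$ of the other components have connected boundary. The cross-sections are rational homology spheres. By Mayer--Vietoris, all but $b_1(M)$ of these components $U$ have $b_1(U)=b_3(U)=0$, and so $\chi(U)\ge1$. The Chern--Gauss--Bonnet formula gives
$$8\pi^2\chi(U)\le\int_U|R|^2+C/|\Gamma_T|.$$
Summing and using \eqref{tubes} bounds $n$.

By tameness, points far out in a cone end are centers of $\ep$-necks with $\ep\to0$. Joining the charts gives coordinates with $\partial^k(g-g_{Eucl})=o(|y|^{-k})$ for all $k$, as $|y|\to\infty$ or as $|y|\to0$. In the first case the end is ALE. For the second, note that $\nabla\F=0$ and $s=const$ make the Bach tensor a constant multiple of $sz$, so that $\Delta Ric=R*R$. By \cite[Theorem 1.9]{AV}, a 4-dimensional metric of constant scalar curvature which satisfies such a system, and has such coordinates at a puncture, extends to a smooth orbifold metric. \qed

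\medskip
We write $X$ for $X^\circ$ with these points added, and likewise add them to $\Omega$.

\begin{proposition}\label{complete}
Almost every geodesic of $\Omega$ is defined for all time. A piece whose Ricci curvature is bounded below is complete.
\end{proposition}

{\bf Proof:} A component of $\Omega$ has no ALE end. In each of its tubes, $\int\rho^3dV_h$ is comparable to the integral over the outermost unit segment. These segments and the complement of the tubes have finite $h$-volume, and $\int\rho^4dV_h\le1$. So $\int\rho^{-1}dV=\int\rho^3dV_h<\infty$. By invariance of the Liouville measure, almost every geodesic has finite $h$-length in finite time. The first claim follows, as $h$ is complete.

For the second, suppose the metric boundary of $X$ is non-empty, and let $d$ be the distance to it. As $r\to0$, the set $\{d<r\}$ avoids the cone ends and leaves every compact set. On it $\rho\le Cr$, since $h$ is complete. Its part in a tube has volume at most $Cr^4/|\Gamma_T|$, and its part outside the tubes has $h$-volume $o(1)$. Hence $\vol\{d<r\}=o(r^4)$.

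Now fix a small closed ball $U\subset X^\circ$. By compactness there is a finite set $E\subset\{d<r\}$ with ${\rm dist}(x,E)<d(x)$ for all $x\in U$. Each $x\in U$ is joined to $E$ by a minimizing geodesic, which avoids the singular points. Volume comparison along these geodesics gives $\vol\{d<2r\}\ge cr^4\vol U$, a contradiction. \qed

\section{Minimizing Sequences: The Collapsed Region.}

We compare $g_i$ with a metric which is collapsed much further on $N_i$. The deformation is of the kind introduced by Cheeger, and used in \cite{PP} to collapse with a lower curvature bound. The collapsing directions come from the shortest loops, as in \cite{CG}. What we need in addition is a uniform bound for the cost of joining the new metric to the old one.

For a vector field $Y$, put $n(Y)=(\rho^{-2}|Y|^2+|\nabla Y|^2)^{1/2}$. Given vector fields $Y_a$, functions $0\le f_a\le1$ and a function $u\ge0$, define $g'$ by
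\begin{equation}\label{deform}
(g')^{-1}=g^{-1}+\sum_a\phi_a^2\,Y_a\otimes Y_a,\qquad\phi_a=\frac{\sinh(uf_a)}{\rho\,n(Y_a)} .
\end{equation}
Put $\Lambda=1+u+|\nabla u|_h+|\nabla^2u|_h^{1/2}$.

\begin{lemma}\label{cheeger}
Let $(g,\rho)$ be regular near $x$. Let $Y_a$ be a bounded number of non-zero commuting Killing fields which preserve $\rho$, $u$ and all $f_b$, and let the $f_a$ be bounded in $C^2(h)$.

{\rm (i)}. The sectional curvature of $g'$ at $x$ is at least $-C\Lambda^2\rho^{-2}$.

{\rm (ii)}. If $|Y|\ge c\rho\,n(Y)$ at $x$ for every $Y$ in the span of the $Y_a$, then $|R_{g'}|(x)\le C(c)\Lambda^2\rho^{-2}$.
\end{lemma}

{\bf Proof:} Normalize so that $\rho=n(Y_a)=1$ at $x$.

(i). By continuity, we may assume each $\phi_a$ is positive or vanishes identically near $x$, and we discard the latter. Then $(y,t)\mapsto\exp(\sum t_aY_a)y$ is a Riemannian submersion from the warped product $g+\sum\phi_a^{-2}dt_a^2$ onto $g'$. The component of a unit horizontal vector along the $a$-th factor has length at most $C\alpha_a$, where $\alpha_a=\min(1,\sinh(uf_a))$. Differentiating gives
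$$\alpha_a|\nabla\log\phi_a|\le C\Lambda,\qquad\alpha_a^2|\nabla^2\log\phi_a|\le C\Lambda^2 .$$
The curvature of the warped product consists of that of $g$, the terms $-\phi_a\nabla^2\phi_a^{-1}$ with two indices in the $a$-th factor, and the terms $-\langle\nabla\log\phi_a,\nabla\log\phi_b\rangle$ with two indices in each of two factors. So it is bounded by $C\Lambda^2$ on horizontal planes, and O'Neill's formula gives (i).

(ii). The span acts locally freely, with uniform bounds. In adapted coordinates,
$$g=g_B(y)+G(y)(dt+\omega(y),dt+\omega(y)),$$
with $g_B^{\pm1}$, $G^{\pm1}$ and $\omega$ bounded in $C^2$. The $Y_a$ are constant vectors in $t$. The deformation only replaces $G^{-1}$ by $H=G^{-1}+\sum\phi_a^2Y_a\otimes Y_a$. Since $\cosh^2(uf_a)Y_a\otimes Y_a\le CH$, we have $\pm\partial^kH\le C\Lambda^kH$ as quadratic forms, for $k=1,2$.

Make a constant linear change of $t$ so that $H(x)=I$. This keeps $\omega$ bounded, because $H^{-1}\le G$. The $k$-th derivatives of the coefficients of $g'$ at $x$ are now at most $C\Lambda^k$, which gives (ii). \qed

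\begin{definition}
A point $x$ is {\it $\ep$-axial} if there is a geodesic loop at $x$, of length $l\rho(x)$ and with holonomy $H$, such that
$$l<\ep|H-I|,\qquad|H-I|<\ep.$$
Let $Z_i(\ep)$ be the set of $\ep$-axial points of $N_i$. In particular $Z_i(0)=\emptyset$.
\end{definition}

Two facts will be used. First, if $\ep'\ll\ep$, continuing the loop shows that the $\ep'$-ball about an $\ep'$-axial point consists of $\ep$-axial points. Second, in a tube, flattened or not, short loops correspond to elements $\gamma\in\Gamma_T$. There $l$ is comparable to $|\gamma y-y|/|y|$, and $l+|H-I|$ to $|\gamma-I|$. So if a tube or its flattening contains an $\ep'$-axial point, then every cross-section of the tube contains a $C\ep'$-axial point.

\begin{proposition}\label{compet}
Let $(g_i,\rho_i)$ be a tame minimizing sequence and let $\ep\ge0$. There are closed sets $Q_i\supset M\setminus N_i$ with
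\begin{equation}\label{Q}
\int_{Q_i\cap N_i}|R|^2dV+|B(\partial Q_i,5)|\le C(\ep)|Z_i(\ep)|+o(1),
\end{equation}
and metrics $g_i'$ on $M$, equal to $g_i$ on $Q_i$, such that
$$\int_{M\setminus Q_i}(s_{g_i'})_-^2\,dV_{g_i'}=o(1)\quad{\rm if}\ \ep=0,$$
$$\int_{M\setminus Q_i}|R_{g_i'}|^2\,dV_{g_i'}\le C(\ep)|Z_i(\ep)|+o(1)\quad{\rm if}\ \ep>0 .$$
\end{proposition}

{\bf Proof:} {\it Step 1. The set $Q_i$.} Take $0<\ep'\ll\ep$, or $\ep'=0$ if $\ep=0$. Let $Q_i$ be the union of $M\setminus N_i$, the closure of $Z_i(\ep')$, and all tubes which meet these sets. Then $B(\partial Q_i,5)\subset B(A_i,D_0+10)$.

The function $v_i$ changes by a bounded factor over bounded distances, and also along any tube. So the 6-neighborhoods of $\partial N_i$, and of the tubes meeting $\partial N_i$, lie in the set in \eqref{trans}. They contribute $o(1)$ to \eqref{Q}. The other contributions come from $\ep'$-axial points and tubes containing them. They are at most $C(\ep)|Z_i(\ep)|$, by \eqref{double} and the two facts above.

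Flatten each sufficiently long tube outside $Q_i$, between necks at a fixed large depth. The complement of the resulting flat annuli in $M\setminus Q_i$ has bounded $h$-volume. If $\ep>0$, there are no $\ep''$-axial points in $M\setminus Q_i$, for some fixed $\ep''>0$.

\medskip
{\it Step 2. The vector fields.} A geodesic loop at $x$ with $l+|H-I|$ small determines a {\it short} deck transformation $\gamma\ne1$ of the lifted ball. Put
$$X_\gamma(y)=\tfrac12\bigl(\exp_y^{-1}(\gamma y)-\exp_y^{-1}(\gamma^{-1}y)\bigr),\qquad n_\gamma=n(X_\gamma),\qquad\ell=\min_\gamma n_\gamma .$$
An isometry is determined by its 1-jet through a differential equation with uniformly smooth coefficients. Hence, when $\rho(x)=1$, $n_\gamma$ is comparable to $l+|H-I|$, and in every $C^k$ norm
\begin{equation}\label{approx}
X_\gamma=O(n_\gamma),\qquad\gamma={\rm id}+X_\gamma+O(n_\gamma^2),\qquad[\gamma,\gamma']={\rm id}+O(n_\gamma n_{\gamma'}).
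\end{equation}
On $M\setminus Q_i$ the volumes of unit balls tend to zero, so the number of deck transformations tends to infinity. Two of them must have nearby 1-jets, and so $\ell\to0$ uniformly. By a packing argument, only a bounded number of $\gamma$ have $n_\gamma\le3\ell$. These commute, by \eqref{approx} and the definition of $\ell$.

Choose a smooth $\zeta:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[\frac32,\infty)$, and put
$$f_\gamma=\prod_{\gamma'}\zeta(n_\gamma/n_{\gamma'}).$$
These functions are uniformly smooth, with $f_\gamma=1$ where $n_\gamma=\ell$ and $f_\gamma=0$ where $n_\gamma\ge\frac32\ell$. Call $\gamma$ {\it active} at a point if $n_\gamma\le\frac32\ell$ there.

Let $\psi$ be a uniformly smooth cutoff, equal to 1 near $Q_i$ and to 0 off $B(Q_i,1)$. Let $u_0\ge0$ have bounded derivatives and be supported in the flat annuli, at depth greater than 2. We take it to be radial, and to differ from the depth by a bounded amount. For $0<\delta<1$, put
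$$u=-5\log(\psi+\delta(1-\psi))+u_0 .$$
Define $g_i'$ by \eqref{deform}, using all the pairs $(X_\gamma,f_\gamma)$. The construction is natural under local isometries, so $g_i'$ is a smooth metric on $M$. It equals $g_i$ near $Q_i$.

\medskip
{\it Step 3. Curvature.} We claim that for fixed $\delta$ and large $i$, the estimate of Lemma \ref{cheeger}(i) holds on $M\setminus Q_i$, and that (ii) holds as well if $\ep>0$. The constants are independent of $\delta$.

First take points $x_i$ outside the flat annuli, or at depth at most 1 in them. Here $u$ is bounded in every $C^k$ norm. After rescaling, the data subconverge on lifted balls, and $X_\gamma/\ell(x_i)\to Y_a$ for the active $\gamma$. By \eqref{approx}, the flow of $Y_a$ is a limit of powers of $\gamma$. So it preserves the limits of $g$, $\rho$ and $u$. It also preserves each $Y_b$ and $f_b$, because the relevant deck transformations commute. Thus Lemma \ref{cheeger}(i) applies to the limit of $g_i'$. Since $\Lambda\ge1$, the estimate holds for large $i$ with a larger constant.

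More generally, the short-time flow of any $Y$ in the span of the $Y_a$ is a limit of products of the active $\gamma$. Suppose $|Y|<c\rho\,n(Y)$ at the base point, with $c\ll\ep''$. Following the flow until its rotational part has size $\ep''/2$ shows that $x_i$ is $\ep''$-axial for large $i$. If $\ep>0$ this is excluded, so (ii) applies.

In the rest of the flat annuli $u$ is unbounded, but the symmetry is exact. Indeed $X_\gamma(y)=\frac12(\gamma-\gamma^{-1})y$ is a Killing field preserving $|y|$, and the fields with $n_\gamma\le3\ell$ commute. So (i) applies directly.

For (ii), suppose that along a sequence of points there are active elements $\gamma$ and $\gamma'\ne\gamma^{\pm1}$. The limits of $X_\gamma/\ell$ and $X_{\gamma'}/\ell$ have norms in $[1,\frac32]$. They are not proportional, since otherwise one of $\gamma'\gamma^{\pm1}$ would have norm less than $\ell$. So they span a maximal abelian subalgebra of ${\mathfrak{so}}(4)$. This contains a non-zero field which vanishes at a point of $S^3$, and its flow is a limit of elements of $\Gamma_T$. The annulus would then contain an $\ep''$-axial point. Hence only $\gamma^{\pm1}$ are active. The single field $X_\gamma$ satisfies the hypothesis of (ii), again because there is no axial point.

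\medskip
{\it Step 4. Integration.} Let $F\ge1$ be the least value of $\rho\,n_\gamma/|X_\gamma|$ among the $\gamma$ with $n_\gamma=\ell$. Keeping one term of \eqref{deform} gives
$$dV_{g_i'}\le(1+F^{-2}\sinh^2u)^{-1/2}dV\le2Fe^{-u}dV .$$
Where $|X_\gamma|\le\frac12\rho\,n_\gamma$, the endomorphism $\nabla X_\gamma/n_\gamma$ is nearly skew and has norm at least $\frac12$. So two of its singular values are bounded below. Since $1/|y|$ is locally integrable on $\R^2$, the averages of $F$ on lifted balls are bounded. Hence so are its averages on unit balls of $h$.

On $B(Q_i,1)$ we have $\Lambda\le C/(\psi+\delta(1-\psi))$, so $\Lambda^4e^{-u}\le C$. Elsewhere $\Lambda\le C(1+u)$, so $\Lambda^4e^{-u}\le C\delta^2e^{-u_0/2}$. By \eqref{tubes}, $\int_{M\setminus Q_i}e^{-u_0/2}dV_h\le C$. Therefore
$$\int_{M\setminus Q_i}\Lambda^4\rho^{-4}dV_{g_i'}\le C|B(\partial Q_i,5)|+C\delta^2 .$$
Combine this with Step 3 and \eqref{Q}, and let $\delta=\delta_i\to0$ slowly. \qed

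\medskip
The following is the precise form of Theorem \ref{intro}.

\begin{theorem}\label{main}
The functional $\F$ has a tame minimizing sequence of unit volume, with pieces $X_j$ and collapsed regions $N_i$ satisfying \eqref{thick}, such that:

{\rm (I)}. The conclusions of Propositions \ref{normal}, \ref{orbi} and \ref{complete} hold.

{\rm (II)}. If $\sigma(M)<0$, then $\Omega\ne\emptyset$ and $s_\Omega\le\sigma(M)$.

{\rm (III)}. $\sum_j\int_{X_j}P\,dV=8\pi^2\chi(M)$.

{\rm (IV)}. The inequality \eqref{defect} holds for every $\ep>0$.

Parts {\rm (III)} and {\rm (IV)} hold for a subsequence of every tame minimizing sequence.
\end{theorem}

{\bf Proof:} Part (I) was proved in \S 3. For (II), use Proposition \ref{compet} with $\ep=0$. We have $Y(g_i')\le\sigma(M)<0$, so \eqref{yam}, \eqref{Q} and \eqref{thick} give
$$\sigma(M)^2\le\lim_{i\to\infty}\int_M(s_{g_i'})_-^2\,dV_{g_i'}=\sum_j\int_{X_j}s_-^2\,dV .$$
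Only $\Omega$ contributes to the sum, and it has volume 1. This proves (II).

For (III), keep $\ep=0$ and let $K=M\setminus B(Q_i,2)$. We use the equivariant chopping theorem \cite[\S3]{CT}, cf. also \cite{CG2} and \cite[Appendix A]{H}. In a manifold of bounded curvature which is sufficiently collapsed on $B(K,1)$, it gives a compact smooth domain $U$ with $K\subset U\subset B(K,1)$, whose boundary has bounded second fundamental form and area at most $C|B(K,1)\setminus K|$. The domain is saturated by a nilpotent structure of positive rank, so $\chi(U)=0$.

Apply this to $h_i$. By regularity, the boundary term in the Chern--Gauss--Bonnet formula for $(U,g_i)$ is bounded by a multiple of the $h_i$-area of $\partial U$. By \eqref{Q}, this area and $\int_{N_i\setminus U}|R|^2$ tend to zero. So $\int_{N_i}P\to0$, and (III) follows from \eqref{thick}.

For (IV), use Proposition \ref{compet} with $\ep>0$. Since $g_i$ is minimizing for $\int e$,
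$$\int_{M\setminus Q_i}e(g_i)\,dV_{g_i}\le\int_{M\setminus Q_i}e(g_i')\,dV_{g_i'}+o(1).$$
With \eqref{Q}, this gives $\int_{N_i}|R|^2\le C(\ep)|Z_i(\ep)|+o(1)$. By \eqref{thick}, the contribution of $N_i$ to $\F(g_i)$ tends to $\inf\F-\sum\F(X_j)$. This proves \eqref{defect}. \qed

\begin{corollary}\label{exact}
{\rm (i)}. If $s_\Omega>0$, then $\Omega$ is compact, there are finitely many pieces, and $\inf\F=\sum\F(X_j)$.

{\rm (ii)}. Suppose $\inf\int_M|z|^2=0$, and let $\F={\mathcal R}^2$. Then all pieces are complete Einstein orbifolds, $\sum{\mathcal R}^2(X_j)=\inf{\mathcal R}^2=8\pi^2\chi(M)$, and $\Omega$ has at most $\max(1,\chi(M))$ components.
\end{corollary}

{\bf Proof:} (i). The Yamabe constants of $h_i$ are bounded below by a positive number. Testing with a cutoff on a unit ball gives $v_i^{1/2}\le Cv_i$, so $v_i\ge c$. Hence $N_i=\emptyset$, the number of pieces and tubes is bounded, and each piece is compact outside its cone ends. Finally, $\Omega$ has no ALE end.

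(ii). Since ${\mathcal R}^2=8\pi^2\chi(M)+\int|z|^2$, the pieces are Einstein. They are complete by Proposition \ref{complete}, and (III) gives the energy identity.

Let $X$ be a component of $\Omega$. Each added point of $X$ is joined by a tube to an ALE end of another piece. That piece is Ricci-flat, so by the splitting theorem it has no other end. By volume comparison, the groups at its own added points have order at most that of its group at infinity. Continuing inward gives a tree of ALE pieces, which is finite by \eqref{tubes}. Different components have disjoint trees.

Outside its cone ends, $X$ has sublinear volume growth with respect to $h$. So it can be truncated along hypersurfaces of bounded second fundamental form and $h$-area tending to zero \cite{CG2}. By the Chern--Gauss--Bonnet formula, the total energy of $X$ and its tree is an integer multiple of $8\pi^2$. It is positive unless $X$ is flat. If $X$ is flat, it is compact, and then $X$ and its tree account for all of $M$. The bound follows. \qed

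\medskip
We end with the example. The fact that an F-structure of positive rank can coexist with non-zero signature goes back to an example of Januszkiewicz, described in \cite{CG}; see also \cite{Ro}. The model metric below is a quotient of the exceptional half-plane instanton of \cite{W2}.

\medskip
{\bf Proof of Theorem \ref{example}:} Let $E$ be the complex line bundle of degree $-12$ over the torus $\R^2/(\delta{\mathbb Z}\times24\pi\delta^{-1}{\mathbb Z})$, with connection form $\omega=d\theta-y\,dx$. On $E$ consider
$$g=\varphi^{-1}dr^2+\varphi\,\omega^2+r(dx^2+dy^2),\qquad\varphi=2(r-1)/r,\quad r\ge1 .$$
Since $\varphi'(1)=2$, this is smooth across the zero section $r=1$. It is K\"ahler, with K\"ahler form $d(r\omega)$ and Ricci form $-d(\omega/r)$. Thus $s=0$, $W_+=0$ and $|z|^2=4r^{-4}$. For every $\delta$,
$$\int_E|z|^2dV=2\pi\cdot24\pi\int_1^\infty4r^{-3}dr=96\pi^2 .$$
The local geometry does not depend on $\delta$, and the pair $(g,r)$ is regular.

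For $r>1$, the sets where $r$ and $y$ are constant are tori, and $g$ is invariant under their translations. Each level set of $r$ is a torus bundle over the circle, with monodromy $\left(\begin{smallmatrix}1&\pm12\\0&1\end{smallmatrix}\right)$. The abelianization of $SL_2({\mathbb Z})$ is ${\mathbb Z}/12$, so this matrix is a product of commutators. The level set therefore bounds a flat torus bundle $B$ over a compact oriented surface. Let $M=\{r\le2T\}\cup B$. Its diffeomorphism type is independent of $T$ and $\delta$, and $\chi(M)=0$.

Extend $g$ to a translation invariant metric on $B$, and extend $r$ to a positive function constant on the fibers. Let $\psi$ be a fixed cutoff function of $r/T$, equal to 1 for $r\le T$ and to 0 for $r\ge3T/2$, and put $\psi=0$ on $B$. Set $\psi_\lambda=\psi+\lambda(1-\psi)$. Multiply the metric along the fibers by $\psi_\lambda^5$, and take $\rho=r\psi_\lambda$.

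On $\{r\le2T\}$ the new pair is regular, uniformly in $T,\delta,\lambda$, because the $k$-th derivatives of $\log\psi_\lambda$ are $O(\rho^{-k})$. For $1\le a\le2T$,
$$|\{a\le r\le2T\}|\le C\int_a^\infty r^{-3}dr\le Ca^{-2}.$$
On $B$, for fixed $T$ and $\delta$, all derivatives of the curvature stay bounded as $\lambda\to0$, while $\rho\to0$ and $|B|=O(\lambda)$. Choose $T_i\to\infty$, then $\delta_i\to0$, and then $\lambda_i\to0$, the last two sufficiently fast. The resulting sequence is regular and has $|M|\le C$, so it is tame. Its energy outside $\{r\le T_i\}$ tends to zero.

In particular $W_+$ and $s$ tend to zero in $L^2$. By \eqref{forms} and the signature formula,
$$\F=\int(4|W_+|^2+2\kappa s^2)\,dV-24\pi^2\tau(M).$$
So the sequence is minimizing for both functionals. Since $\chi(M)=0$, both infima equal $\lim\int|z|^2=96\pi^2$.

Finally, a unit $h$-ball centered in $\{r\le a\}$ has volume at most $C(a)\delta_i$, and any other has volume at most $Ca^{-2}+o(1)$. Thus $\sup v_i\to0$. The sequence collapses everywhere with locally bounded curvature, and has no pieces. \qed

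\begin{remark}
In this example the energy is spread along the zero section, which becomes a long thin torus. If $\delta$ is kept fixed, one obtains another minimizing sequence, with the single piece $E$ and no loss of energy. We do not know whether energy along an axis can always be concentrated in this way. The difficulty is an axis which is a cylinder running between two pieces, where the total normal curvature need not be an integer multiple of $2\pi$.
\end{remark}


\end{document}
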